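# Non-positive curvature of the Poincaré half-space characterizes JB-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruchow, Corach and Recht proved that in the Poincaré half-space of a unital C\*-algebra the distance between two distinguished geodesics is convex. We determine the exact scope of this theorem. The half-space of a complete order unit space has such a family of geodesics if and only if the space is a JB-algebra, and the family is then unique. No smoothness, homogeneity or restriction on the dimension is assumed. We also prove a converse for the disk model, under a smoothness assumption.

## 1. Introduction

Let $V$ be a complete order unit space with order unit $1$, closed cone $V_+$ and open cone $C$. Its *Poincaré half-space* is
$$\mathcal H(V)=V+iC\cong TC .$$
Complex domains carry the Kobayashi distance $d$, normalized so that the unit disk has curvature $-1$. The cone $C$ carries Thompson's metric
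$$d(x,y)=\log\min\{\lambda\ge1:\lambda^{-1}x\le y\le\lambda x\}.$$

A *convex bicombing* on a metric space is a choice of constant-speed shortest paths $\gamma_{xy}$ from $x$ to $y$, defined on $[0,1]$, such that every function $t\mapsto d(\gamma_{xy}(t),\gamma_{x'y'}(t))$ is convex. For $0<t<1$, a *$t$-mean* is a map $m$ with
$$m(x,x)=x,\qquad d\big(m(x,y),m(x',y')\big)\le(1-t)\,d(x,x')+t\,d(y,y').$$
A convex bicombing gives the $t$-mean $\gamma_{xy}(t)$. The case $t=\frac12$ is Busemann's midpoint inequality.

A *geometric mean* on $C$ is a map $m:C\times C\to C$ that is order-preserving in each variable and satisfies
$$m(x,x)=x,\qquad m(\alpha x,\beta y)=\sqrt{\alpha\beta}\;m(x,y)\quad(\alpha,\beta>0).$$

### Previous results

The main theorem of [ACR] says that the half-space and the disk of a unital C\*-algebra are homogeneous spaces whose canonical geodesics form a convex bicombing. Their metric is the Kobayashi distance, since it is invariant under a transitive group of biholomorphisms and satisfies $d(0,z)=\log\frac{1+\|z\|}{1-\|z\|}$.

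*Existence.* The most general results are due to Neeb [N] and Lawson–Lim [LL1, LL2]. They give convexity for all bounded symmetric domains and all cones of unital JB-algebras. For an arbitrary cone, Nussbaum and Walsh [NW] proved Busemann's inequality with a larger constant for one particular choice of geodesics. They noted that some cones admit better choices.

*Converses.* It is known that $V$ is a JB-algebra if $\mathcal H(V)$ or $C$ is symmetric in a suitable sense [BKU, Ch2]. Roelands and Tiersma [RT] showed that it suffices for $C$ to have a *gauge-reversing bijection*, meaning an order anti-automorphism that is homogeneous of degree $-1$. All these results assume a symmetry. The rigidity theorems I know that do not assume one concern Hilbert geometries or smooth Finsler metrics in finite dimensions [KS, IL, GZ].

*Uniqueness.* Convex bicombings are unique on normed spaces [GM, Ba] and on spaces of finite combinatorial dimension [DL].

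### New results

**Theorem A.** *For a complete order unit space $V$ the following are equivalent.*

1. *$V$ is a JB-algebra with unit $1$ and cone of squares $V_+$.*
2. *$\mathcal H(V)$ has a convex bicombing.*
3. *$\mathcal H(V)$ has a $\frac12$-mean.*
4. *$C$ has a $\frac12$-mean.*
5. *$C$ has a geometric mean.*

That (1) implies the other conditions is known. The new assertion is that each of (2)–(5) implies (1). The main theorem of [RT] is a special case of (5)⇒(1); see Section 7.

**Theorem B.** *Let $\Omega$ be the open unit ball of a JB\*-triple, or the half-space or open cone of a unital JB-algebra. For each $t$, the only $t$-mean on $\Omega$ is the one given by the canonical geodesics.*

Shortest paths are far from unique, already for the C\*-algebra $\mathbb C^2$. Theorem B shows that for every unital C\*-algebra the geodesics of [ACR] are the only choice for which their convexity theorem holds.

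**Theorem C.** *The open unit ball of a complex Banach space $X$ has a $\frac12$-mean of class $C^3$ if and only if $X$ is a JB\*-triple.*

The norm of $X$ is arbitrary. I do not know whether the smoothness of the mean can be dropped in Theorem C.

The main difficulty in Theorem A is that a mean is only locally Lipschitz, and such a map on a general Banach space may be nowhere differentiable. We prove a rigidity lemma which forces the second-order difference quotients of $m(1,\cdot)$ at $1$ to converge in norm. Their limit, suitably normalized, is the Jordan square.

## 2. Notation and standard facts

A scalar $\lambda$ also denotes $\lambda1\in V$. The state space $S$ of $V$ is weak\* compact and determines the order and the norm. We write $\max v$ and $\min v$ for the extreme values of $\phi(v)$ over $\phi\in S$.

We use the following facts. See [Ch1] for background on Jordan structures.

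**(F1)** On a convex domain in a complex Banach space, the Kobayashi distance equals the Carathéodory distance and is an infimum over single analytic disks. The two infinitesimal metrics also agree [DTV].

**(F2)** A complex Banach space is a JB\*-triple if and only if the complete holomorphic vector fields on its open unit ball take every value at $0$ [KU, K]. If $V$ is a unital JB-algebra, then $V+iV$ is a JB\*-triple whose ball is biholomorphic to $\mathcal H(V)$ [BKU].

**(F3)** Let $\Omega$ be the ball of a JB\*-triple $Y$, with $\operatorname{Exp}a=\tanh(a/2)$, or the open cone of a unital JB-algebra $Y$, with $\operatorname{Exp}a=e^a$. Then $\operatorname{Exp}:Y\to\Omega$ is a diffeomorphism. The canonical geodesics are the images of the curves $s\mapsto\operatorname{Exp}(sa)$ under a transitive group of isometries. They depend smoothly on their endpoints and form a convex bicombing, and
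$$\|a-b\|\le d(\operatorname{Exp}a,\operatorname{Exp}b)$$
[N, LL1, LL2]. Equality holds on the real span of finitely many orthogonal nonzero tripotents $c_j$, where $\|\sum a_jc_j\|=\max|a_j|$. In a JB-algebra we use projections, regarded as tripotents of the complexification.

**(F4)** The bidual $Y$ of a JB\*-triple or JB-algebra is again one. Write $Y_0(c)$ for the Peirce $0$-space of a tripotent $c$. The finite real combinations $\sum a_jc_j$ of orthogonal nonzero tripotents with $\bigcap_jY_0(c_j)=\{0\}$ are norm dense in $Y$. This is the spectral theorem, together with the fact that every tripotent is dominated by a complete one [Ho].

**(F5)** If $c$ is a nonzero tripotent and $\|c\pm u\|\le1$, then $u\in Y_0(c)$. Indeed, the Peirce $2$-component of $u$ vanishes because $c$ is extreme in the ball of its Peirce $2$-space. The $1$-component then vanishes by [FR, Lemma 1.6].

## 3. A rigidity lemma

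The first lemma provides a substitute for the element $(x-a)^2$.

**Lemma 1.** *Let $x,u\in V$ with $\|x\|\le1$, and let $\theta>0$. There are $\phi\in S$ and $w\in V_+$ such that, with $a=\phi(x)$,*

- *$\phi(w)=0$ and $\|w\|\le2\|u\|/\theta+4$;*
- *$\psi(w)\ge(\psi(x)-a)^2$ for all $\psi\in S$;*
- *$\phi(u)\ge\max u-\theta$ and $u\ge\max u-5\theta-\theta w$.*

*In particular,*
$$\pm(x-a)\le sw+\frac1{4s}\qquad(s>0).\tag{3.1}$$

*Proof.* Let $\phi$ maximize $\psi\mapsto\psi(u)+\theta\psi(x)^2$ on $S$, and put
$$w=\theta^{-1}(\phi(u)-u)-2a(x-a).$$
Maximality gives $\phi(u)\ge\max u-\theta$ and
$$\psi(w)\ge\psi(x)^2-a^2-2a(\psi(x)-a)=(\psi(x)-a)^2.$$
The remaining assertions follow from $\|2a(x-a)\|\le4$ and $|r|\le sr^2+1/(4s)$. ∎

In the next lemma, $o(1)$ denotes a quantity tending to $0$ as $j\to\infty$, uniformly when the other variables stay bounded. The idea of comparing with distant points goes back to Figiel's work on isometries and to [GM].

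**Lemma 2.** *Let $F_j:\{v\in V:\|v\|\le\rho_j\}\to V$, where $\rho_j\to\infty$. Suppose that for some $K\ge1$:*

*(a) for each $j$, the map $I+hF_j$ is order-preserving for all sufficiently small $h>0$;*

*(b) $\|F_j(\lambda+v)\|\le K\|v\|^2+o(1)$ for $\lambda\in\mathbb R$ and $v\in V$;*

*(c) $\phi(F_j(v))\le o(1)$ whenever $\phi\in S$ and $\phi(v)=\min v$;*

*(d) $\|F_j(\lambda+v)-F_j(v)\|\le K|\lambda|+o(1)$ for $|\lambda|\le1$ and $\|v\|\le1$.*

*Then $\limsup_j\,\sup_{\|x\|\le1}\max F_j(x)\le0$.*

*Proof.* Suppose not. After passing to a subsequence, there are a fixed $\theta\in(0,1]$ and points $x=x_j$ with $\|x\|\le1$ such that $u=F_j(x)$ satisfies $\max u\ge9\theta$ and $\|u\|\le K+1$. Take $a,w$ from Lemma 1. Then
$$u\ge\theta(4-w),\qquad \min w=0,\qquad\|w\|\le M:=2(K+1)/\theta+4 .$$
Define the following constants, which do not depend on $j$:
$$\tau=\frac1{8KM^2},\qquad\beta=\frac{\theta\tau}2,\qquad s_*=\frac1{4\beta}\ge2 .$$
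Choose $N=N_j$ so large that $T=I+hF_j$ is order-preserving for $h=\tau/N$. For $0<s\le s_*$ and $0\le n\le N$ put
$$z_n(s)=T^n(a+sw).$$

By (b) with $v=0$, the map $T$ moves bounded scalars by at most $h\,o(1)$. Monotonicity therefore shows, for large $j$, that all the iterates are defined, increase with $s$, and satisfy
$$a-o(1)\le z_n(s)\le a+sM+o(1).$$
Summing the increments and using (b) gives
$$\|z_n(s)-a-sw\|\le\tau Ks^2M^2+o(1)=s^2/8+o(1).\tag{3.2}$$
By (c), $\min Tz\le\min z+h\,o(1)$ for bounded $z$. Hence
$$\min z_N(s_*)\le a+o(1).\tag{3.3}$$

Put $\mu_n=-\beta+nh\theta$, so that $|\mu_n|\le\beta$ and $\mu_N=\beta$. We claim that, for large $j$,
$$z_n(s_*)\ge x+\mu_n\qquad(0\le n\le N).\tag{3.4}$$
For $n=0$ this is (3.1). Assume it for some $n<N$. Since $K\beta\le\theta/2$, condition (d) gives
$$z_{n+1}(s_*)\ge T(x+\mu_n)\ge x+\mu_n+h(u-\theta)\ge x+\mu_n+h\theta(3-w).$$
This proves the inequality for $n+1$ at every state $\psi$ with $\psi(w)\le2$. If $\psi(w)>2$, then (3.2) gives instead
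$$\psi(z_{n+1}(s_*))\ge\psi(z_{n+1}(2))\ge a+4-\tfrac12-o(1)\ge2\ge\psi(x)+\mu_{n+1}.$$
So (3.4) holds.

Finally, let $\psi$ be a state at which $z_N(s_*)$ attains its minimum. By (3.3) and (3.4), $\psi(x)\le a-\beta+o(1)$. Lemma 1 then gives $\psi(w)\ge\beta^2-o(1)$. Using (3.2) with $s=\beta^2$, we obtain
$$a+o(1)\ge\psi(z_N(s_*))\ge\psi(z_N(\beta^2))\ge a+\tfrac78\beta^4-o(1).$$
This is a contradiction. ∎

## 4. From a geometric mean to a squaring map

In Sections 4 and 5, $m$ is a geometric mean on $C$ and $R(x)=m(1,x)$.

The map $R$ is $2$-Lipschitz on $\{\|x-1\|\le\frac12\}$. Indeed, if $x,y$ lie in this set and $\|x-y\|=\delta$, then $y\le(1+2\delta)x$, so $R(y)\le(1+\delta)R(x)\le R(x)+2\delta$.

**Lemma 3.** *There is an absolute constant $K_0$ such that $\|R(1+v)-1-v/2\|\le K_0\|v\|^2$ whenever $\|v\|\le\frac18$.*

*Proof.* Put $r=\|v\|$ and $u=R(1+v)-1-v/2$. We may assume that both are nonzero. Apply Lemma 1 with $x=v/r$ and $\theta=\|u\|/2$ to whichever of $\pm u$ has maximum $\|u\|$. We obtain $\phi$, $a$ and $w$ with $|\phi(u)|\ge\|u\|/2$, $\phi(w)=0$ and $0\le w\le8$. By (3.1) with $s=1/(32r)$,
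$$\pm(v-ra)\le w/32+8r^2.$$
Put $z_\pm=1\pm w/16\in C$ and $\lambda_\pm=1+ra\pm8r^2\ge\frac12$. Then
$$z_-\le1\le z_+,\qquad\lambda_-z_-\le1+v\le\lambda_+z_+ .$$
Therefore $\sqrt{\lambda_-}\,z_-\le R(1+v)\le\sqrt{\lambda_+}\,z_+$. Since $\phi(z_\pm)=1$ and $\sqrt{\lambda_\pm}=1+\phi(v)/2+O(r^2)$, applying $\phi$ gives $\phi(u)=O(r^2)$. ∎

**Proposition 4.** *There is a continuous even map $Q:V\to V$ with $Q(0)=0$ such that*
$$Q(\lambda+v)=\lambda^2+2\lambda v+Q(v)\qquad(\lambda\in\mathbb R),\tag{4.1}$$
$$\phi(Q(v+w))=\phi(Q(v))\qquad\text{if }\phi\in S,\ w\ge0,\ \phi(w)=0.\tag{4.2}$$

*Proof.* For real $\varepsilon\ne0$ and $\|v\|\le1/(8|\varepsilon|)$, put
$$Q_\varepsilon(v)=\frac8{\varepsilon^2}\Big(1+\frac{\varepsilon v}2-R(1+\varepsilon v)\Big).$$
Then $Q_\varepsilon$ is $20/|\varepsilon|$-Lipschitz, $\|Q_\varepsilon(v)\|\le8K_0\|v\|^2$, and $Q_\varepsilon(cv)=c^2Q_{c\varepsilon}(v)$ for $c\ne0$. We need three further properties.

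First, for *either sign* of $\varepsilon$, the map
$$v\mapsto v-\frac\varepsilon4Q_\varepsilon(v)=\frac2\varepsilon\big(R(1+\varepsilon v)-1\big)\tag{4.3}$$
is order-preserving.

Second, put $\sigma=1+\varepsilon\lambda$. The identity $R(\sigma+\varepsilon v)=\sqrt\sigma\,R(1+\varepsilon v/\sigma)$ gives
$$Q_\varepsilon(\lambda+v)=\lambda^2+2\lambda v+Q_\varepsilon(v/\sigma)+O(|\varepsilon|),\tag{4.4}$$
uniformly for bounded $\lambda$ and $v$.

Third, if $w\ge0$, then $R(1+\varepsilon w)$ lies between $1$ and $1+\varepsilon w$. Hence
$$\phi(Q_\varepsilon(w))=0\qquad\text{if }w\ge0,\ \phi(w)=0.\tag{4.5}$$

Let $\varepsilon_j,\delta_j$ be arbitrary positive sequences tending to $0$, and put $F_j=Q_{-\delta_j}-Q_{\varepsilon_j}$. We check the hypotheses of Lemma 2.

- For small $h>0$, the map $I+hF_j$ is a convex combination of $I$ and the maps (4.3) for $\varepsilon_j$ and $-\delta_j$. This gives (a).
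- Condition (b) follows from (4.4), because the terms $\lambda^2+2\lambda v$ cancel.
- Condition (c) follows from (4.4) and (4.5), on writing $v=\min v+w$.
- Condition (d) follows from (4.4) and the Lipschitz bound, which gives $\|Q_\varepsilon(v/\sigma)-Q_\varepsilon(v)\|\le40|\lambda|$ for $\|v\|,|\lambda|\le1$ and small $\varepsilon$.

The maps $v\mapsto-F_j(-v)=Q_{-\varepsilon_j}(v)-Q_{\delta_j}(v)$ have the same form as $F_j$. Applying Lemma 2 to both sequences shows that $F_j\to0$ uniformly on the unit ball.

Thus $Q_\varepsilon$ is uniformly Cauchy on the unit ball as $\varepsilon\to0$ through both signs. By scaling, it converges uniformly on bounded sets. The limit $Q$ is continuous and even, and (4.4) gives (4.1).

For $\phi,w$ as in (4.2), monotonicity of (4.3) gives $\varepsilon\,\phi\big(Q_\varepsilon(v+w)-Q_\varepsilon(v)\big)\le0$. Dividing by $|\varepsilon|$ and letting $\varepsilon\to0$ from each side gives (4.2). ∎

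## 5. From a squaring map to a JB-algebra

**Lemma 5.** *Let $E$ be a real Banach space and $F:E\to E$ a continuous map such that, for all $v,w\in E$,*
$$\|w+s(F(v+w)-F(v))\|=\|w\|+o(s)\qquad(s\to0).$$
*Then $F$ is affine. For $E=V$, the hypothesis holds if $\phi(F(v+w)-F(v))=0$ whenever $\phi\in S$ and $\phi(w)=\min w$.*

*Proof.* Martin's theorem [M] says that a continuous dissipative vector field on a Banach space has unique solutions for all positive times. Here both $F$ and $-F$ are dissipative, so $F$ generates a one-parameter group of surjective isometries. These are affine by the Mazur–Ulam theorem, and hence so is $F$.

For the last statement, replacing $(v,w)$ by $(v+w,-w)$ gives the same identity when $\phi(w)=\max w$. By compactness of $S$, each one-sided derivative of $s\mapsto\|w+su\|$ at $0$ equals $\pm\phi(u)$ for some state with $|\phi(w)|=\|w\|$. So both derivatives vanish for $u=F(v+w)-F(v)$. ∎

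**Proposition 6.** *If $C$ has a geometric mean, then $V$ is a JB-algebra with unit $1$ and cone of squares $V_+$.*

*Proof.* **Step 1: the product.** Fix $b\in V$ and put $F(v)=Q(v+b)+Q(v-b)-2Q(v)$. By (4.1), $F(v+\lambda)=F(v)$. Together with (4.2), this shows that Lemma 5 applies. So $F$ is affine. It is also even, so it is constant, equal to $F(0)=2Q(b)$.

Thus $Q$ satisfies the parallelogram law. Since $Q$ is continuous,
$$ab:=\tfrac14\big(Q(a+b)-Q(a-b)\big)$$
is a bounded commutative bilinear product. By (4.1), it has unit $1$.

Let $\mathfrak g$ be the space of bounded operators $L$ such that $\phi(Lw)=0$ whenever $\phi\in S$, $w\ge0$ and $\phi(w)=0$. These are the *order derivations*: they are exactly the operators for which $e^{sL}$ is positive for all real $s$, and they form a Lie algebra [AS, Chapter 1]. By (4.2), every multiplication operator $L_a$ lies in $\mathfrak g$.

Put $\mathfrak k=\{D\in\mathfrak g:D1=0\}$. Then $[L_a,L_b]\in\mathfrak k$. We use the following observation twice.

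$(\ast)$ *A bounded symmetric bilinear map $G$ with $G(a,\cdot)\in\mathfrak k$ for all $a$ is zero.*

Indeed, $F(v)=G(v,v)$ satisfies $F(v+w)-F(v)=G(2v+w,w)$. So it is affine by Lemma 5, and hence zero.

**Step 2: the Jordan identity.** For $D\in\mathfrak k$ put $G(a,b)=D(ab)-(Da)b-a(Db)$. Then $G(a,\cdot)=[D,L_a]-L_{Da}\in\mathfrak k$. By $(\ast)$, $D$ is a derivation of the product.

Next put
$$J(a,b,c)=[L_a,L_{bc}]+[L_b,L_{ca}]+[L_c,L_{ab}]\in\mathfrak k .$$
With $D=[L_x,L_c]$, direct expansion gives
$$J(a,b,c)x-J(a,b,x)c=a(Db)+b(Da)-D(ab)=0.$$
So $(\ast)$ applies to $(c,x)\mapsto J(a,b,c)x$, and $J=0$. In particular $[L_a,L_{a^2}]=0$, which is the Jordan identity.

**Step 3: positivity.** Let $\|a\|\le1$, and let $A$ be the closed subalgebra generated by $1$ and $a$. It is associative and separable, and its states extend to $V$. By Mazur's theorem on Gâteaux differentiability, there is a dense set of $b\in A$ for which exactly one state $\phi$ of $A$ satisfies $\phi(b)=\min b$.

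Fix such $b$ and $\phi$, and put $w=b-\min b$. For $c\in A$ the functional $\psi=\phi\circ e^{sL_c}$ is positive on $A$. Moreover $\psi(w)=\phi(e^{sc}w)=0$, because $L_{e^{sc}}\in\mathfrak g$. Uniqueness of $\phi$ gives $\psi=\psi(1)\phi$. Differentiating at $s=0$ shows that $\phi$ is multiplicative.

By density, for every $b\in A$ the number $\min b$ is the infimum of $\phi(b)$ over the multiplicative states of $A$. Hence $0\le a^2\le1$.

A unital Jordan algebra that is a complete order unit space with this property is a JB-algebra, and its cone is the cone of squares [ASS, Theorem 2.1]. ∎

## 6. Biduals and uniqueness

Let $\Omega(E)$ denote either the open unit ball of a complex Banach space $E$ or the open cone of a complete order unit space $E$.

**Lemma 7.** *Every $t$-mean $m$ on $\Omega(E)$ extends to a $t$-mean on $\Omega(E^{**})$.*

*Proof.* By local reflexivity [He], there are an ultrapower $E_{\mathcal U}$ and linear contractions
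$$\iota:E^{**}\to E_{\mathcal U},\qquad\pi:E_{\mathcal U}\to E^{**},\qquad\pi\iota=I,$$
which both restrict to the identity on the canonical copies of $E$. In the order unit case they are unital, hence positive. So in both cases they induce $1$-Lipschitz maps between the corresponding spaces $\Omega$.

The points of $\Omega(E_{\mathcal U})$ are represented by the $d$-bounded families in $\Omega(E)$, and
$$d((x_i),(y_i))=\lim\nolimits_{\mathcal U}d(x_i,y_i).$$
For cones this follows from the definition. For balls it follows from (F1): ultraproducts of analytic disks give $\le$, and ultralimits of holomorphic functions into the unit disk give $\ge$.

Applying $m$ coordinatewise therefore defines a $t$-mean $m_{\mathcal U}$ on $\Omega(E_{\mathcal U})$. The required extension is $\pi\,m_{\mathcal U}(\iota x,\iota y)$. ∎

**Proof of Theorem B.** By (F2), it suffices to treat balls and cones. A canonical $t$-mean exists by (F3). By Lemma 7, it suffices to prove uniqueness on $\Omega(Y)$, where $Y$ is a bidual.

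The conjugate of a $t$-mean by a surjective isometry is again a $t$-mean. So it is enough to prove that every $t$-mean $m$ on $\Omega(Y)$ satisfies
$$m(x,y)=\operatorname{Exp}0\qquad\text{for }x=\operatorname{Exp}(-ta),\quad y=\operatorname{Exp}((1-t)a).$$
By continuity we may assume that $a=\sum a_jc_j$ is as in (F4).

Write $m(x,y)=\operatorname{Exp}u$. Fix $j$ and $r>2\|a\|$, and put $z_\pm=\operatorname{Exp}(\pm rc_j)$. By (F3),
$$d(z_\pm,x)=r\pm ta_j,\qquad d(z_\pm,y)=r\mp(1-t)a_j .$$
Since $m(z_\pm,z_\pm)=z_\pm$, we get
$$\|\pm rc_j-u\|\le d(z_\pm,m(x,y))\le(1-t)\,d(z_\pm,x)+t\,d(z_\pm,y)=r .$$
By (F5), $u\in Y_0(c_j)$. This holds for every $j$, so $u=0$. ∎

## 7. Proof of Theorem A

We first note that a $\frac12$-mean on $C$ satisfying $m(\alpha x,\beta y)=\sqrt{\alpha\beta}\,m(x,y)$ is a geometric mean. Indeed, if $x\le x'$, choose $\lambda\ge1$ with $x'\le\lambda^2x$. Then $d(x,x'/\lambda)\le\log\lambda$, so
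$$m(x,y)\le\sqrt\lambda\,m(x'/\lambda,y)=m(x',y).$$
The second variable is treated in the same way.

**(1)⇔(5).** The canonical midpoint on the cone of a JB-algebra has this homogeneity, so it is a geometric mean. The converse is Proposition 6.

**(1)⇒(2)⇒(3).** This follows from (F2) and (F3).

**(3)⇒(4).** Each state maps $\mathcal H(V)$ holomorphically into the upper half-plane, on which $\log\operatorname{Im}$ is $1$-Lipschitz. Hence $\operatorname{Im}:\mathcal H(V)\to C$ is $1$-Lipschitz.

The map $x\mapsto ix$ is also $1$-Lipschitz. To see this, let $x\ne y$ in $C$, put $\lambda=e^{d(x,y)}$, and set
$$a=\frac{\lambda y-x}{\lambda^2-1}\ge0,\qquad b=\frac{\lambda(\lambda x-y)}{\lambda^2-1}\ge0 .$$
Since $a+b=x\in C$, the map $\zeta\mapsto\zeta a-b/\zeta$ sends the upper half-plane into $\mathcal H(V)$. It sends $i$ to $ix$ and $i\lambda$ to $iy$, so $d(ix,iy)\le\log\lambda$.

Thus a $\frac12$-mean $m$ on $\mathcal H(V)$ gives the $\frac12$-mean $\operatorname{Im}m(ix,iy)$ on $C$.

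**(4)⇒(1).** By Lemma 7, extend the mean to a $\frac12$-mean $m$ on the open cone of $V^{**}$. Put
$$m_{\alpha,\beta}(x,y)=(\alpha\beta)^{-1/2}\,m(\alpha x,\beta y).$$
The defining inequality of $m$ shows that this is decreasing in both $\alpha$ and $\beta$. Each $m_{\alpha,\alpha}$ is a $\frac12$-mean, so $m_{\alpha,\alpha}(x,y)\ge e^{-d(x,y)/2}x$.

Hence $m_{\alpha,\beta}(x,y)$ has a weak\* limit in the open cone as $\alpha,\beta\to\infty$. The limit has the required homogeneity. It is a $\frac12$-mean, because the diagonal $\alpha=\beta$ is cofinal and the order is weak\* closed. So it is a geometric mean, and $V^{**}$ is a JB-algebra by Proposition 6.

Now Theorem B applies to $m$ itself and gives $m(1,x)=x^{1/2}$. Therefore $x^{1/2}\in V$ for $x\in C$. For $v\in V$ it follows that
$$v^2=\lim_{\varepsilon\to0}8\varepsilon^{-2}\big(1+\varepsilon v/2-(1+\varepsilon v)^{1/2}\big)\in V .$$
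Thus $V$ is a closed unital Jordan subalgebra of $V^{**}$, which proves (1). ∎

**Remark.** Let $\Phi$ be a gauge-reversing bijection of $C$. Imitating the classical integral formula for the operator geometric mean, put
$$m(x,y)=\frac1\pi\int_0^\infty\Phi^{-1}\big(\Phi(x)+\lambda\Phi(y)\big)\,\frac{d\lambda}{\sqrt\lambda}.$$
The integral converges, since $\Phi^{-1}(\Phi(x)+\lambda\Phi(y))$ is continuous in $\lambda$ and bounded above by both $x$ and $y/\lambda$. The map $m$ is order-preserving, satisfies $m(x,x)=x$, and is homogeneous by a change of variables. So (5)⇒(1) contains the main theorem of [RT].

Theorem A also gives an exact converse to the theorem of [ACR].

**Corollary 8.** *A complete operator system $\mathcal S$ is completely order isomorphic to a unital C\*-algebra if and only if $\mathcal H(M_n(\mathcal S)_{sa})$ has a $\frac12$-mean for every $n$.*

*Proof.* Necessity is [ACR]. Conversely, each $M_n(\mathcal S)_{sa}$ is a JB-algebra by Theorem A, so inversion is a gauge-reversing bijection of its open cone. The existence of such bijections for all $n$ characterizes C\*-algebras among complete operator systems ([T], announced in [RT]). ∎

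## 8. Proof of Theorem C

For a JB\*-triple, (F3) provides a smooth $\frac12$-mean. Conversely, let $m$ be a $C^3$ $\frac12$-mean on the ball $B$ of $X$.

Let $\kappa$ be the infinitesimal Kobayashi metric, with $\kappa(0;w)=\|w\|$. By (F1) and the Cauchy estimates, $\kappa$ is locally Lipschitz, $\kappa(x;\cdot)$ is a norm, $\kappa(x;w)\ge\|w\|$, and $d(x,x+w)=2\kappa(x;w)+o(\|w\|)$.

**Step 1: a connection preserving $\kappa$.** This step follows the idea of [IL]. Differentiating the defining inequality of $m$ gives
$$\kappa\big(m(x,y);2D_1m(x,y)w\big)\le\kappa(x;w),\tag{8.1}$$
and similarly for $D_2m$. So $2D_1m(p,p)$ and $2D_2m(p,p)$ are contractions for $\kappa(p;\cdot)$ with sum $2I$. Applying their adjoints to the extreme points of the dual ball shows that both equal $I$.

Put $\Gamma_p=4D_1^2m(p,p)$. This is a symmetric real bilinear map, of class $C^1$ in $p$, and
$$2D_1m(x,y)=I+\tfrac12\Gamma_y(x-y,\cdot)+O(\|x-y\|^2).$$
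Apply (8.1) at $(p,p+2h)$ and at $(p+h,p-h)$. The two resulting inequalities give, uniformly for small $p$ and $h$,
$$\kappa(p+h;w)=\kappa\big(p;w+\Gamma_p(h,w)\big)+O(\|h\|^2\|w\|).\tag{8.2}$$

Let $T=\Gamma_0(h,\cdot)$. From (8.2) and $\kappa(sh;w)\ge\|w\|$ we get $\|(I\pm sT)w\|\ge(1-O(s^2))\|w\|$. Applying this to $(I\mp sT)w$ shows that $\|w+sTw\|=\|w\|+O(s^2)$. Lemma 5, applied to $v\mapsto\Gamma_0(v,v)$, now gives $\Gamma_0=0$. Hence
$$\kappa(p;w)=\big(1+O(\|p\|^2)\big)\|w\|.\tag{8.3}$$

**Step 2: a tangency condition.** Fix $a\in X$, write $\Gamma_{ta}=t\Lambda+o(t)$, and put $P(w)=\Lambda(iw,w)$.

Fix a unit vector $w$ and let $p=ta$ with $t>0$ small. Choose a complex linear functional $\psi$ with $|\psi|\le\kappa(p;\cdot)$ and $\psi(w)=\kappa(p;w)$. Choose an analytic disk $f$ in $B$ with $f(0)=p$, $f'(0)=cw$, $c>0$ and $1-t^4\le c\,\kappa(p;w)\le1$. By (8.3), each of $c$, $\psi(w)$ and $\|\psi\|$ is $1+O(t^2)$.

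For small real $s$ we have $\kappa(f(is);f'(is))\le(1-s^2)^{-1}$. By (8.2),
$$1-t^4+s\operatorname{Re}\psi\big(if''(0)+c^2\Gamma_p(iw,w)\big)\le1+O(s^2).$$
Taking $s=\pm t^2$ gives
$$\operatorname{Re}\psi\big(if''(0)+tP(w)\big)=o(t).\tag{8.4}$$

The function $g=\psi\circ f/\|\psi\|=g_0+g_1\zeta+g_2\zeta^2+\cdots$ maps the unit disk into itself, with $g_0=t\psi(a)+O(t^3)$ and $g_1=1+O(t^2)$. Write
$$\frac{g-g_0}{1-\bar g_0g}=b_1\zeta+b_2\zeta^2+\cdots .$$
The Schwarz–Pick inequality $|b_2|\le1-|b_1|^2$ gives $g_2=-\bar g_0+O(t^2)$. That is, $\psi(f''(0))=-2t\,\overline{\psi(a)}+O(t^2)$.

Substitute this in (8.4), divide by $t$, and take a weak\* cluster point $\phi$ of $\psi$ as $t\to0$. Then $\phi$ norms $w$, meaning $\|\phi\|=\phi(w)=1$, and
$$\operatorname{Re}\phi\big(2ia+P(w)\big)=0.\tag{8.5}$$

**Step 3: a complete holomorphic vector field.** Consider a trajectory $w(s)$ of the locally Lipschitz field $2i\|w\|^2a+P(w)$ starting on the unit sphere. Wherever $\|w(s)\|$ is differentiable, its derivative equals $\operatorname{Re}\phi(w'(s))$ for every functional $\phi$ norming $w(s)$. By (8.5) and homogeneity, $\|w(s)\|$ is constant. Consequently (8.5) holds for *every* functional norming a unit vector $w$.

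The real quadratic map $P$ satisfies $P(iw)=-P(w)$. So $P=P_++P_-$, where $P_+$ is a holomorphic and $P_-$ an antiholomorphic quadratic polynomial. Replacing $(w,\phi)$ by $(\lambda w,\bar\lambda\phi)$ in (8.5) gives
$$\operatorname{Re}\big(\bar\lambda\,\phi(2ia)+\lambda\,\phi(P_+(w))+\bar\lambda^3\phi(P_-(w))\big)=0\qquad(|\lambda|=1).$$
Hence $\phi(P_-(w))=0$, and (8.5) holds with $P_+$ in place of $P$.

By the same trajectory argument, the flow of the holomorphic field $2ia+P_+(z)$ preserves the unit sphere in both time directions. The field is bounded on $B$, so it is complete on $B$. Its value at $0$ is $2ia$, and $a$ was arbitrary. By (F2), $X$ is a JB\*-triple. ∎
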